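\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
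\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\VDer}{VDer}
\DeclareMathOperator{\VH}{VH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\newcommand{\heading}[1]{\medskip \noindent {\bf #1 }\nopagebreak}

\begin{document}

\title[Commensurators of $S$-arithmetic and finite rank groups]
{Commensurators of $S$-arithmetic groups and of solvable groups of
finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Gamma$ be an $S$-arithmetic subgroup of an arbitrary linear
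  algebraic group over an arbitrary number field. We prove that the
  abstract commensurator of $\Gamma$ is either the group of
  $\Q$-points of an algebraic group or is not linear over any field,
  and we give a necessary and sufficient condition for the first
  alternative. The condition can fail only in the presence of simple
  factors of $S$-rank one. The proof allows the solvable radical to be
  non-arithmetic. In particular, every virtually torsion-free solvable
  group of finite rank has an algebraic commensurator, and no other
  finitely generated linear solvable group does.
\end{abstract}

\maketitle

\section{Introduction}

\heading{Overview.} Studenmund \cite{Stu16} proved that
$\Comm(\bG(\Z[1/S]))$ is the group of $\Q$-points of an algebraic
group whenever $\bG$ is a solvable $\Q$-group and $S$ is a finite set
of primes. Here we remove three hypotheses from that theorem: that the
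ground field is $\Q$, that the solvable group is $S$-arithmetic, and
that the whole group is solvable. Once the last of these is removed
the conclusion can fail, and we determine exactly when it does.

\heading{Background.} A {\em $\Q$-group} is a linear algebraic group
defined over $\Q$. The {\em abstract commensurator} $\Comm(\Gamma)$
consists of the isomorphisms between finite-index subgroups of
$\Gamma$, two of them being identified when they coincide on a further
finite-index subgroup. Call $\Comm(\Gamma)$ {\em algebraic} if it is
isomorphic to $\bA(\Q)$ for some $\Q$-group $\bA$. A group has {\em
finite rank} if there is an $r$ such that each of its finitely
generated subgroups can be generated by $r$ elements.

Besides \cite{Stu16}, the closest earlier work is \cite{Stu15}. It
shows that $\Comm(\Gamma)$ is algebraic when $\Gamma$ is virtually
polycyclic. It also treats lattices in connected linear Lie groups
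with simply connected radical, provided that the lattice does not
project to a lattice in a quotient locally isomorphic to $\SO(n,1)$ or
$\SU(n,1)$. Bogopolski \cite{Bog} computed the commensurators of the
solvable Baumslag--Solitar groups. For solvable groups of finite rank,
Arapura and Nori \cite{AN} and Der\'e and Pengitore \cite{DP} extended
Mostow's algebraic hull \cite{Mos70}. The latter authors use it to
study $\Aut(\Gamma)$ when the Fitting subgroup is $S$-arithmetic.

\heading{Main result.} Let $K$ be a number field, $S$ a finite set of
places containing the archimedean ones, and $\bG$ a simply connected,
absolutely almost simple $K$-group. Put $\bL=\Res_{K/\Q}\bG$. If
$\Delta\le \bG(K)=\bL(\Q)$ is an infinite, torsion-free $S$-arithmetic
subgroup, we call $(\bL,\Delta)$, or just $\Delta$, an {\em arithmetic
factor}. Its {\em $S$-rank} is $\sum_{v\in S}\rank_{K_v}\bG$. It is
{\em flexible} if $\Delta$ is virtually free or virtually the
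fundamental group of a closed surface.

\begin{definition}\label{defn}
  A group is {\em Levi-arithmetic} if it is abstractly commensurable
  with a semidirect product $\Lambda\rtimes\Delta$ of the following
  kind.
  \begin{enumerate}[label=(\roman*)]
  \item $\Delta=\Delta_1\times\dots\times\Delta_k$ and
    $\bL=\bL_1\times\dots\times\bL_k$ for some $k\ge0$, where the
    $(\bL_i,\Delta_i)$ are arithmetic factors. The field $K$ and the
    set $S$ may depend on $i$.
  \item $\Lambda\le\GL_n(\Q)$ is a torsion-free solvable group of
    finite rank with connected Zariski closure.
  \item $\Delta$ acts by conjugation through a $\Q$-morphism
    $\rho:\bL\to\GL_n$ such that $\rho(\Delta)$ normalizes $\Lambda$.
  \end{enumerate}
  We write $W$ for the $\Delta$-module $Z(\Lambda)\otimes\Q$.
\end{definition}

Every $S$-arithmetic subgroup of every linear algebraic group over a
number field is Levi-arithmetic, and so is every virtually
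torsion-free solvable group of finite rank; see Proposition
\ref{examples}.

\begin{theorem}\label{mainthm}
  Let $\Gamma=\Lambda\rtimes\Delta$ be as in Definition
  \ref{defn}. The following are equivalent.
  \begin{enumerate}
  \item $\Comm(\Gamma)\cong\bA(\Q)$ for some $\Q$-group $\bA$.
  \item $\Comm(\Gamma)$ is linear over some field.
  \item No flexible factor $\Delta_i$ centralizes $\Lambda$, and
    $H^1(\Delta',W)=0$ for every finite-index subgroup
    $\Delta'\le\Delta$.
  \end{enumerate}
\end{theorem}

Condition (3) always holds if no factor has $S$-rank one. This gives
the following corollary. Each of its parts contains the theorem of
\cite{Stu16}.

\begin{corollary}\label{maincor}
  The group $\Comm(\Gamma)$ is algebraic in each of these cases.
  \begin{enumerate}[label=(\alph*)]
  \item $\Gamma$ is virtually torsion-free, virtually solvable, and of
    finite rank. It need not be finitely generated.
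  \item $\Gamma$ is an $S$-arithmetic subgroup of a connected linear
    algebraic group $\bG$ over a number field $K$, and no $K$-simple
    factor of the quotient of $\bG$ by its radical has $S$-rank
    one. In particular, $\bG$ may be any solvable $K$-group.
  \item $\Gamma\le\GL_n(\Q)$ has a solvable normal subgroup of finite
    rank with quotient abstractly commensurable with a finite product
    of arithmetic factors of $S$-rank at least two.
  \end{enumerate}
\end{corollary}

\begin{remark}
  In the presence of rank one factors both alternatives occur, even
  among groups that surject onto $\SL_2(\Z)$; see Example
  \ref{rankone}. Theorem \ref{mainthm} reduces the question to the
  cohomology of these factors, and we do not compute that cohomology
  in general. Doing so would include deciding which arithmetic
  lattices in $\SO(n,1)$ and $\SU(n,1)$ have positive virtual first
  Betti number; see Example \ref{betti}.
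\end{remark}

\heading{Explicit description of the commensurator.} The implication
(3)$\Rightarrow$(1) comes from a structure theorem that also applies
when the cohomology does not vanish. Let $\VDer(\Delta,W)$ be the group
of derivations from finite-index subgroups of $\Delta$ to $W$, up to
agreement on a finite-index subgroup.

\begin{theorem}\label{structure}
  Let $\Gamma=\Lambda\rtimes\Delta$ be as in Definition
  \ref{defn}. After $\Lambda$ is replaced by a finite-index subgroup,
  $\Gamma$ is a Zariski-dense subgroup of $\bH(\Q)$ for a connected
  $\Q$-group $\bH$ with the following properties.
  \begin{enumerate}
  \item The $\Q$-automorphisms $\Phi$ of $\bH$ such that
    $\Phi(\Gamma)$ is commensurable with $\Gamma$ form the group of
    $\Q$-points of a $\Q$-group $\bA$.
  \item If no flexible factor centralizes $\Lambda$, then
    \[ \Comm(\Gamma)=\VDer(\Delta,W)\cdot\bA(\Q). \]
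    The first factor is normal, and it meets the second in the group
    of principal derivations.
  \end{enumerate}
\end{theorem}

A finite-index subgroup of $\bA(\Q)$ is given by the linear conditions
in Equation \ref{Bdef}.

\heading{Sharpness for solvable groups.} The word ``torsion-free''
cannot be dropped from Corollary \ref{maincor}(a), because the
Pr\"ufer group $\Z[1/p]/\Z$ has the uncountable commensurator
$\Z_p^\times$. The rank hypothesis is also the right one.

\begin{theorem}\label{converse}
  Let $\Gamma$ be a finitely generated solvable group that is linear
  over some field. Then $\Comm(\Gamma)$ is algebraic if and only if
  $\Gamma$ has finite rank.
\end{theorem}

\heading{Sources of the methods.} The plan of extending commensurations
to a hull and taking a Zariski closure in its automorphism group comes
from \cite{Stu15}, which builds on \cite{GP} and \cite{BG}. It is also
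observed in \cite{Stu15} that first cohomology produces extra
commensurations in rank one. Virtual derivations appear in
\cite{Stu16}. The thickenings and Lie rings of Section \ref{proofsec}
are classical \cite{Seg,BG}, as is the quasi-endomorphism algebra of an
abelian group, which here takes the place of the arithmeticity
hypothesis. Proposition \ref{vanishing} is an analog, with
coefficients, of theorems of Agol \cite{Agol} and Venkataramana
\cite{Ven}, and we take from them the idea of letting the commensurator
act on virtual cohomology.

\section{Background and definitions}\label{backgroundsec}

An isomorphism between finite-index subgroups of $\Gamma$ is a {\em
partial automorphism}. Abstractly commensurable groups have isomorphic
abstract commensurators, so we pass to finite-index subgroups freely. A
map {\em commensurates} a subgroup if it carries it to a commensurable
subgroup. Conjugation by $g$ is written $c_g$.

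We identify $\Q$-groups with their complex points and denote Lie
algebras by gothic letters. Unless another topology is named,
``closed'' and ``dense'' refer to the Zariski topology. A connected
group acts trivially on a torus. We use Mostow's Levi decomposition
\cite[Thm~2.3]{PR}: a connected group over a field $K$ of
characteristic zero, with unipotent radical $\bU$, is $\bU\rtimes\bM$
for a reductive $K$-subgroup $\bM$, and every reductive $K$-subgroup is
$\bU(K)$-conjugate into $\bM$. In particular, a $\Q$-defined algebraic
derivation from a semisimple group to a rational module is principal.

Finite rank passes to subgroups, quotients and extensions. Let $h$
denote Hirsch length. If $\bF$ is a unipotent $\Q$-group, then
$\bF(\Q)$ has finite rank. If $N\le\bF(\Q)$ is dense, then
$h(N)=\dim\bF$ and every element of $\bF(\Q)$ has a positive power in
$N$ \cite[Ch.~II]{Rag}. If $\bT$ is a $\Q$-torus, a finite rank
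subgroup of $\bT(\Q)$ is finitely generated, since the multiplicative
group of a number field is the product of a finite group and a free
abelian group.

Let $(\bL,\Delta)$ be an arithmetic factor. Then $\bL$ is almost
$\Q$-simple. The group $\Delta$ is finitely generated, is a lattice in
$\prod_{v\in S}\bG(K_v)$, and is commensurated by the $\Q$-points of
the adjoint group of $\bL$ \cite[Ch.~5]{PR}. By strong approximation
\cite[Thm~7.12]{PR} it is dense in $\bL$. Hence a finite-index subgroup
of a product of arithmetic factors has no nontrivial solvable normal
subgroup.

\begin{theorem}[{Margulis \cite[Ch.~VIII, Thms A and B]{Mar}}]
  \label{margulis}
  Let $\bG$ be a simply connected, absolutely almost simple $K$-group
  of $S$-rank at least two, and let $\Delta\le\bG(K)$ be
  $S$-arithmetic.
  \begin{enumerate}[label=(\alph*)]
  \item Every infinite normal subgroup of $\Delta$ has finite index.
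  \item For any $\Q$-group $\bH$, every homomorphism
    $\Delta\to\bH(\Q)$ agrees on a finite-index subgroup with a
    $\Q$-morphism $\Res_{K/\Q}\bG\to\bH$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{rigid}
  Let $(\bL_1,\Delta_1)$ and $(\bL_2,\Delta_2)$ be arithmetic factors,
  and let $\phi$ be an isomorphism between finite-index subgroups of
  $\Delta_1$ and $\Delta_2$. If the graph of $\phi$ is not dense in
  $\bL_1\times\bL_2$, then $\phi$ agrees on a finite-index subgroup
  with a $\Q$-isomorphism $\bL_1\to\bL_2$. This is always the case if
  $\Delta_1$ is not flexible.
\end{lemma}
\begin{proof}
  The identity component $\bD$ of the closure of the graph surjects
  onto both $\bL_j$. If $\bD\ne\bL_1\times\bL_2$, then the kernel of
  $\bD\to\bL_1$ is a proper normal $\Q$-subgroup of $\bL_2$, so it is
  finite. As $\bL_1$ is simply connected, $\bD\to\bL_1$ is an
  isomorphism. The same holds for $\bD\to\bL_2$, which proves the first
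  assertion.

  Suppose $\Delta_1$ is not flexible; then neither is $\Delta_2$. If
  one of the $S$-ranks is at least two, Theorem \ref{margulis}(b)
  applied to $\phi$ or $\phi^{-1}$ shows that the graph is not
  dense. Otherwise each $\Delta_j$ is a lattice in a single rank one
  group $\bG_j(K_{j,v_j})$. The place $v_j$ is archimedean, or else
  $\Delta_j$ would act freely on a tree. The group is not locally
  isomorphic to $\SL_2(\R)$, whose lattices are flexible. By
  Mostow--Prasad rigidity \cite{Mos73,Pra}, there is an isomorphism
  $\tau$ between the real Lie algebras of these two groups such that
  $\tau\circ\Ad(\delta)=\Ad(\phi(\delta))\circ\tau$. The two Lie
  algebras are ideals in those of $\bL_1(\R)$ and $\bL_2(\R)$, so this
  is a nontrivial polynomial condition on
  $(\delta,\phi(\delta))\in\bL_1\times\bL_2$.
\end{proof}

Now let $\Delta\le\bL(\Q)$ be a product of arithmetic factors, and let
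$W$ be a finite-dimensional $\Q$-vector space on which $\bL$ acts by a
$\Q$-defined representation. The {\em principal} derivations are the
maps $\partial w:\delta\mapsto w-\delta w$ for $w\in W$. Put
\[
\VDer(\Delta,W)=\varinjlim\Der(\Delta',W),\qquad
\VH^1(\Delta,W)=\VDer(\Delta,W)/\partial W,
\]
the limit being taken over the finite-index subgroups $\Delta'$. Then
$\VH^1(\Delta,W)$ is the direct limit of the groups
$H^1(\Delta',W)$. The maps in this system are injective by transfer, so
the cohomological part of condition (3) of Theorem \ref{mainthm} says
that $\VH^1(\Delta,W)=0$. The group $\bL(\Q)$ acts on both limits by
$(g z)(\delta)=g\, z(g^{-1}\delta g)$. If $z$ is defined on $\Delta'$,
then $\Delta'$ fixes its class in $\VH^1(\Delta,W)$.

\begin{lemma}\label{vder}
  Let $z\in\VDer(\Delta,W)$.
  \begin{enumerate}[label=(\alph*)]
  \item If $\Delta'\le\bL(\Q)$ is commensurable with $\Delta$ and fixes
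    the class of $z$, then $z$ is represented by a unique derivation
    defined on $\Delta'$.
  \item If the image of $z$ in $\VDer(\Delta_i,W)$ is principal for
    every $i$, then $z$ is principal.
  \item If $\Delta_i$ has $S$-rank at least two, then
    $\VH^1(\Delta_i,W)=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $z$ be defined on a finite-index normal subgroup $\Delta''$
  of $\Delta'$. By transfer, restriction maps $H^1(\Delta',W)$
  isomorphically onto the $\Delta'$-invariants of
  $H^1(\Delta'',W)$. So the class of $z$ extends to $\Delta'$, and
  hence so does $z$. A derivation on $\Delta'$ that vanishes on a
  finite-index subgroup is of the form $\partial w$, with $w$ fixed by
  that subgroup. By density $w$ is fixed by $\bL$, so $\partial w=0$.

  (b) Suppose inductively that $z$ vanishes on a finite-index subgroup
  $P$ of $\Delta_1\times\dots\times\Delta_{i-1}$. Since $P$ commutes
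  with $\Delta_i$, the restriction of $z$ to $\Delta_i$ takes its
  values in $W^P$. This restriction is some $\partial w$. By density
  $W^P$ is an $\bL$-submodule, and applying an equivariant projection
  onto it, we may assume $w\in W^P$. Then $z-\partial w$ vanishes on a
  finite-index subgroup of $\Delta_1\times\dots\times\Delta_i$.

  (c) Apply Theorem \ref{margulis}(b) to the homomorphism
  $\delta\mapsto(z(\delta),\delta)$ into $W\rtimes\bL_i(\Q)$. It shows
  that $z$ agrees on a finite-index subgroup with an algebraic
  derivation, which is principal.
\end{proof}

\section{Proof of the structure theorem}\label{proofsec}

\heading{Unipotent groups.} Let $\bF$ be a unipotent $\Q$-group. For a
subgroup $N\le\bF(\Q)$ and $m\ge1$, let $N^{1/m}$ be the group
generated by all $x\in\bF(\Q)$ with $x^m\in N$.

\begin{lemma}\label{thick}
  $N$ has finite index in $N^{1/m}$.
\end{lemma}
\begin{proof}
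  Let $P_1\ge P_2\ge\cdots$ be the lower central series of
  $N^{1/m}$. The group $P_i/P_{i+1}$ is generated by commutators
  $[x_1,\dots,x_i]$ with all $x_j^m\in N$. Modulo $P_{i+1}$, the
  $m^i$-th power of such a commutator is
  $[x_1^m,\dots,x_i^m]\in N\cap P_i$. So the abelian group
  $P_i/(N\cap P_i)P_{i+1}$ has finite exponent. It also has finite
  rank, so it is finite. The index of $N$ is the product of the orders
  of these groups.
\end{proof}

\begin{lemma}\label{criterion}
  Suppose $\bF$ is normal in a $\Q$-group $\bH$. Let
  $\Gamma,\Gamma'\le\bH(\Q)$ have the same image in $\bH/\bF$, and
  assume that this image is finitely generated. If $N=\Gamma\cap\bF$
  and $N'=\Gamma'\cap\bF$ are commensurable and dense in $\bF$, then
  $\Gamma$ and $\Gamma'$ are commensurable.
\end{lemma}
\begin{proof}
  The group $\Gamma'$ is generated by $N'$ and finitely many elements
  $f_j\gamma_j$, with $f_j\in\bF(\Q)$ and $\gamma_j\in\Gamma$. Choose
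  $m$ so that $N^{1/m}$ contains $N'$ and all the $f_j$. As $\Gamma$
  normalizes $N^{1/m}$, the product $N^{1/m}\Gamma$ is a group. It
  contains $\Gamma'$, and by Lemma \ref{thick} it contains $\Gamma$
  with finite index. So $[\Gamma':\Gamma\cap\Gamma']<\infty$. The
  hypotheses are symmetric, which gives the other index.
\end{proof}

The next lemma shows that commensurating $N$ is a linear condition,
however complicated the divisibility properties of $N$ may be.

\begin{lemma}\label{algebra}
  Let $N\le\bF(\Q)$ be a subgroup. There is a $\Q$-subalgebra
  $E\subseteq\End(\ff(\Q))$ such that a $\Q$-automorphism $\beta$ of
  $\bF$ commensurates $N$ if and only if $d\beta\in E$.
\end{lemma}
\begin{proof}
  Let $M$ be the additive group generated by $\log N$. We first show
  that $qM\subseteq\log N$ for some $q\ge1$. This is known (cf.\
  \cite[Ch.~6]{Seg}); here is a proof by the Hall--Petresco device.

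  Let $c$ be the nilpotency class of $\bF$. Work in the free nilpotent
  Lie algebra of class $c$ over $\Q$ on $X_1,\dots,X_r$ and in the
  corresponding group. Let $P$ be the subgroup generated by the
  $\exp X_i$. For $I\subseteq\{1,\dots,r\}$ put
  $s_I=\exp(q\sum_{i\in I}X_i)$. We can choose $q$, depending only on
  $c$, so that $s_I\in P$ whenever $|I|\le c$. Order the nonempty
  subsets linearly in a way that extends inclusion, and define $w_I$
  recursively by the ordered products
  \[ s_I=\prod_{\emptyset\ne J\subseteq I}w_J. \]
  Then $w_I$ is a word in the $s_J$ with $J\subseteq I$, so $w_I\in P$
  if $|I|\le c$. Let $\pi_i$ be the endomorphism that kills $X_i$ and
  fixes the other generators. It fixes $w_I$ if $i\notin I$. If
  $i\in I$, then applying $\pi_i$ to the displayed equation gives, by
  induction on $I$,
  $s_{I\setminus\{i\}}=s_{I\setminus\{i\}}\pi_i(w_I)$. So
  $\pi_i(w_I)=1$. Therefore $\log w_I$ is a combination of brackets
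  each of which involves every $X_i$ with $i\in I$, and $w_I=1$ if
  $|I|>c$. Hence $s_{\{1,\dots,r\}}\in P$ for every $r$. Specializing
  the $X_i$ to elements of $\log N$ proves that $qM\subseteq\log N$.

  Now let $E$ be the set of endomorphisms $e$ such that
  $m\,e(M)\subseteq M$ for some $m\ge1$. This is a $\Q$-algebra. If
  $\beta$ commensurates $N$, then there is an $m$ with
  $\beta(x)^m\in N$ for all $x\in N$, so $d\beta\in E$. Conversely, if
  $m\,d\beta(M)\subseteq M$, then $\beta(N)\le N^{1/mq}$. By Lemma
  \ref{thick}, $N\cap\beta(N)$ has finite index in $\beta(N)$. By the
  Cayley--Hamilton theorem $d\beta^{-1}\in E$ as well, so
  $N\cap\beta(N)$ also has finite index in $N$.
\end{proof}

\heading{The hull.} A connected solvable $\Q$-group is {\em reduced} if
a maximal torus acts faithfully on the unipotent radical. A {\em hull}
of a solvable group $\Lambda$ of finite rank is a reduced group $\bR$,
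with unipotent radical of dimension $h(\Lambda)$, such that $\Lambda$
is a dense subgroup of $\bR(\Q)$. The next two statements are variants
of results in \cite{Mos70,AN,DP}. We prove them because we need partial
automorphisms and a compatible action of $\bL$.

\begin{lemma}\label{extend}
  Let $\Lambda$ be a solvable group of finite rank.
  \begin{enumerate}[label=(\alph*)]
  \item If $\Lambda\le\bD(\Q)$ is dense in a connected solvable
    $\Q$-group $\bD$ with unipotent radical $\bU_\bD$, then
    $\dim\bU_\bD\le h(\Lambda)$.
  \item If $\bR$ is a hull of $\Lambda$, then every partial
    automorphism of $\Lambda$ agrees on a finite-index subgroup with a
    $\Q$-automorphism of $\bR$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Let $N=\Lambda\cap\bU_\bD$, and let $\bF$ be its closure. Then
  $\bD/\bF$ is commutative, so it is the product of a torus and the
  vector group $\bU_\bD/\bF$. The image of $\Lambda/N$ spans this
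  vector group. Hence $\dim\bU_\bD\le h(N)+h(\Lambda/N)=h(\Lambda)$.

  (b) Let $\bD\le\bR\times\bR$ be the identity component of the closure
  of the graph, and let $\bU$ be the unipotent radical of $\bR$. The
  projections $p_1,p_2:\bD\to\bR$ are onto, so they map $\bU_\bD$ onto
  $\bU$. By (a) they are injective on $\bU_\bD$. So $\ker p_1$ consists
  of semisimple elements and commutes with $\bU_\bD$. Then
  $p_2(\ker p_1)$ consists of semisimple elements commuting with $\bU$,
  and it is trivial because $\bR$ is reduced. Thus $p_1$ is an
  isomorphism, and so is $p_2$ by symmetry. The required automorphism
  is $p_2p_1^{-1}$.
\end{proof}

From now until the end of Section \ref{nonlinsec}, let
$\Gamma=\Lambda\rtimes\Delta$ be as in Definition \ref{defn}.

\begin{proposition}\label{hull}
  Some $\Delta$-invariant finite-index subgroup of $\Lambda$ has a hull
  $\bR$ on which the action of $\Delta$ extends to a $\Q$-defined
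  action of $\bL$.
\end{proposition}
\begin{proof}
  Let $\bR_0$ be the closure of $\Lambda$ in $\GL_n$, with unipotent
  radical $\bU_0$, and put $N_0=\Lambda\cap\bU_0$. By density
  $\rho(\bL)$ normalizes $\bR_0$, and it acts trivially on the torus
  $\bR_0/\bU_0$. So $\Delta$ acts trivially on the finitely generated
  abelian group $\Lambda/N_0$. After shrinking $\Lambda$ there is a
  $\Delta$-invariant surjection $f:\Lambda\to\Z^a$ with kernel $N_0$.

  Embed $\Lambda$ in $\bR_0\times\Ga^a$ by
  $\lambda\mapsto(\lambda,f(\lambda))$, and let $\bR_1$ be the closure
  of the image. It is connected, being an extension of $\bR_0$ by a
  vector group. If $\bL$ acts trivially on $\Ga^a$, then it preserves
  $\bR_1$. The unipotent radical of $\bR_1$ maps onto $\Ga^a$, and the
  kernel contains the closure of $N_0$. So its dimension is at least
  $a+h(N_0)=h(\Lambda)$, and equality holds by Lemma \ref{extend}(a).

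  Let $\bC$ be the group of semisimple central elements of
  $\bR_1$. This is an $\bL$-invariant $\Q$-subgroup, equal to the
  centralizer of the unipotent radical in any maximal torus. If
  $(\lambda,f(\lambda))$ is semisimple then $f(\lambda)=0$, so
  $\lambda$ is unipotent and therefore trivial. Hence $\Lambda$ embeds
  in $\bR=\bR_1/\bC$, which is a hull.
\end{proof}

Replace $\Lambda$ by this subgroup. Since the closure of $\Lambda$ is
connected, this changes neither $W$ nor the set of factors that
centralize $\Lambda$. Put
\[ \bH=\bR\rtimes\bL, \]
so that every finite-index subgroup of $\Gamma$ is dense in $\bH$. Let
$\bU$ be the unipotent radical of $\bR$, let $N=\Lambda\cap\bU$, and
let $\bF$ be the closure of $N$. As $\bH$ acts trivially on the torus
$\bR/\bU$, we have $[\Gamma,\Lambda]\le N$. Therefore
\begin{equation}\label{modF}
  \bH/\bF=(\bR/\bF)\times\bL,\quad\text{with $\bR/\bF$ commutative.}
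\end{equation}
Moreover $\Gamma\cap\bF=N$, and $\Gamma/N=(\Lambda/N)\times\Delta$ is
finitely generated. Since $\bR$ is reduced, $Z(\bR)\le\bU$. Put
$\bZ=Z(\bR)\cap\bF$. Then $Z(\Lambda)=N\cap\bZ$, and every element of
$\bZ(\Q)$ has a power in $N$. So $W=\bZ(\Q)$, and $W$ is a
representation of $\bL$.

\heading{Automorphisms of $\bH$.} An automorphism of $\bH$ is
determined by its differential, so we regard $\Aut(\bH)$ as a subgroup
of $\GL(\fh)$. An automorphism with rational differential is equal to
all its $\Aut(\C)$-conjugates, and so is defined over $\Q$. Let
$\Aut^\flat(\bH)$ be the group of automorphisms that induce the
identity on $\bR/\bU$ and an inner automorphism on $\bH/\bR=\bL$.

\begin{lemma}\label{autH}
  $\Aut^\flat(\bH)$ has finite index in $\Aut(\bH)$, and it is a closed
  $\Q$-subgroup of $\GL(\fh)$.
\end{lemma}
\begin{proof}
  Choose a Levi subgroup $\bM$ of $\bH$ containing $\bL$. Then
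  $\bM=\bT\times\bL$, where $\bT$ is a maximal torus of $\bR$. Every
  automorphism of $\bH$ is the product of an element of
  $\Ad(\bU)\le\Aut^\flat(\bH)$ and one that preserves $\bM$. The latter
  preserves $\bT$ and $\bL$, and it permutes the finitely many weights
  of $\bT$ on $\mathfrak u$. These weights generate the character group
  because $\bR$ is reduced. As $\bL$ has finite outer automorphism
  group, the first assertion follows.

  The elements of $\Aut^\flat(\bH)$ that preserve $\bM$ are the maps
  $utx\mapsto\beta(u)\,t\,g(x)$, where the pair
  $(\beta,g)\in\Aut(\bU)\times\bL^{\mathrm{ad}}$ satisfies
  \[
  \beta c_t=c_t\beta \quad\text{and}\quad \beta c_x=c_{g(x)}\beta
  \quad\text{on $\bU$, for all $t\in\bT$ and $x\in\bL$.}
  \]
  These conditions are closed, so such maps form a closed subgroup of
  $\GL(\fh)$. It normalizes the closed subgroup $\Ad(\bU)$. Hence the
  product $\Aut^\flat(\bH)$ is closed. It is stable under $\Aut(\C)$,
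  so it is defined over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(1)]
  Let $\mathcal A$ be the group of $\Q$-automorphisms of $\bH$ that
  commensurate $\Gamma$. Let $E$ be the algebra that Lemma
  \ref{algebra} attaches to $N$. Let $\bB$ be the set of
  $\Phi\in\Aut^\flat(\bH)$ such that
  \begin{equation}\label{Bdef}
    (d\Phi-1)\,\mathfrak r\subseteq\ff
    \qquad\text{and}\qquad d\Phi|_{\ff}\in E\otimes\C .
  \end{equation}
  The first condition says that $\Phi$ preserves $\bF$ and induces the
  identity on $\bR/\bF$. By Lemma \ref{autH}, $\bB$ is a
  $\Q$-group. We claim that $\mathcal A\cap\Aut^\flat(\bH)=\bB(\Q)$.

  Let $\Phi\in\mathcal A\cap\Aut^\flat(\bH)$. It preserves $\bR$ and
  $\bU$, so it commensurates $\Lambda$ and $N$. Hence it preserves
  $\bF$, and $d\Phi|_\ff\in E$. For $\lambda$ in a finite-index
  subgroup of $\Lambda$ we have
  $\Phi(\lambda)\lambda^{-1}\in\Lambda\cap\bU\subseteq\bF$. By density,
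  $\Phi$ is trivial on $\bR/\bF$. So $\Phi\in\bB(\Q)$.

  Conversely let $\Phi\in\bB(\Q)$. It commensurates $N$ by Lemma
  \ref{algebra}. It preserves the commutator subgroup $\bL$ of
  $\bH/\bF$, so it acts on the product in Equation \ref{modF} as
  $\mathrm{id}\times\psi$ with $\psi\in\bL^{\mathrm{ad}}(\Q)$. The
  group $\Delta'=\Delta\cap\psi^{-1}(\Delta)$ and its image
  $\psi(\Delta')$ have finite index in $\Delta$. The groups
  $\Phi(\Lambda\Delta')$ and $\Lambda\psi(\Delta')$ have the same
  finitely generated image in $\bH/\bF$, and they meet $\bF$ in
  $\Phi(N)$ and $N$. By Lemma \ref{criterion} they are commensurable,
  so $\Phi\in\mathcal A$. This proves the claim.

  By the claim and Lemma \ref{autH}, $\mathcal A$ is a finite union of
  cosets $a_j\bB(\Q)$. Let $\bA$ be the closure of $\mathcal A$ in
  $\GL(\fh)$. It is a $\Q$-group contained in $\bigcup_j a_j\bB$. Since
  each $a_j$ is rational,
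  $\bA(\Q)\subseteq\bigcup_j a_j\bB(\Q)=\mathcal A\subseteq\bA(\Q)$.
\end{proof}

By density, the natural map $\bA(\Q)\to\Comm(\Gamma)$ is injective. We
now construct the remaining commensurations. For $z\in\Der(\Delta',W)$,
the formula
\[ \theta_z(r\delta)=z(\delta)\,r\delta \qquad
(r\in\bR(\Q),\ \delta\in\Delta') \]
defines an automorphism of $\bR(\Q)\rtimes\Delta'$, because $W$ is
central in $\bR(\Q)$. It is the identity on $\bF(\Q)$ and modulo
$\bF(\Q)$. By Lemma \ref{criterion}, it commensurates
$\Lambda\Delta'$. So $z\mapsto\theta_z$ embeds $\VDer(\Delta,W)$ in
$\Comm(\Gamma)$, with no hypothesis on flexible factors. Direct
computation gives
\begin{equation}\label{theta}
  \theta_{\partial w}=c_w \quad(w\in W),\qquad
  c_\delta\,\theta_z\,c_\delta^{-1}=\theta_{\delta z}
  \quad(\delta\in\Delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{structure}(2)]
  Let $\phi:\Gamma_1\to\Gamma_2$ be a partial automorphism of
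  $\Gamma$. The group $\Gamma_j\cap\Lambda$ is the largest solvable
  normal subgroup of $\Gamma_j$. So $\phi$ induces partial
  automorphisms of $\Lambda$ and of $\Gamma/\Lambda=\Delta$. Call the
  second one $\bar\phi$. By Lemma \ref{extend}(b), the first agrees on
  a finite-index subgroup with a $\Q$-automorphism $\alpha$ of
  $\bR$. Note that $\alpha$ preserves $\bF$, and hence $\bZ$. Choose a
  finite-index subgroup $\Delta'=\prod\Delta_i'$ of $\Delta$ inside
  $\Gamma_1$; we will shrink it finitely many times. For
  $\delta\in\Delta'$ we have
  \begin{equation}\label{intertwine}
    \alpha\, c_\delta\,\alpha^{-1}=c_{\phi(\delta)}\quad\text{on }\bR,
  \end{equation}
  since the two sides agree on a finite-index subgroup of $\Lambda$.

  \emph{Step 1: $\bar\phi$ is algebraic.} The identity component of the
  closure of $\bar\phi(\Delta'_i)$ is a nontrivial normal $\Q$-subgroup
  of $\bL$, so it is a product of some of the $\bL_j$. These $k$
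  subgroups commute with one another, so each is a single factor
  $\bL_{s(i)}$, where $s$ is a permutation. After shrinking $\Delta'$,
  the map $\bar\phi$ carries $\Delta'_i$ into $\Delta_{s(i)}$. The
  image has finite index, since $\bar\phi(\Delta')$ has finite index in
  $\Delta$.

  We claim that the graph of $\bar\phi|_{\Delta_i'}$ is not dense in
  $\bL_i\times\bL_{s(i)}$. If $\Delta_i$ centralizes $\Lambda$, then it
  is not flexible, and Lemma \ref{rigid} gives the claim. Otherwise,
  observe that by Equation \ref{intertwine} each point $(x,y)$ of the
  graph satisfies the closed condition
  \[ d\alpha\,\Ad(x)\,d\alpha^{-1}\Ad(y)^{-1}\in\Ad(\bR)
  \quad\text{in }\GL(\mathfrak r). \]
  If the graph were dense we could take $y=1$ and any
  $x\in\bL_i$. Then $\bL_i$ would act on $\mathfrak r$ through a
  solvable group, hence trivially, and $\Delta_i$ would centralize
  $\Lambda$. This proves the claim. By Lemma \ref{rigid} we may now
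  assume that $\bar\phi$ agrees on $\Delta'$ with a $\Q$-automorphism
  $\psi$ of $\bL$.

  \emph{Step 2: lifting $\psi$.} Let $\bD\le\bL\times\bH$ be the
  closure of $\{(\delta,\phi(\delta)):\delta\in\Delta'\}$, and shrink
  $\Delta'$ so that $\bD$ is connected. Every $(x,y)\in\bD$ satisfies
  \[ y\in\bR\,\psi(x)\qquad\text{and}\qquad
  \alpha c_x\alpha^{-1}=c_y\text{ on }\bR. \]
  So the kernel of the surjection $\bD\to\bL$ lies in the unipotent
  group $1\times Z(\bR)$. A Levi $\Q$-subgroup of $\bD$ is therefore
  the graph of a $\Q$-morphism $\sigma:\bL\to\bH$. Define
  \[ \Phi(rx)=\alpha(r)\sigma(x)\qquad(r\in\bR,\ x\in\bL). \]
  This is a homomorphism because
  $\alpha c_x\alpha^{-1}=c_{\sigma(x)}$ on $\bR$. It induces $\alpha$
  on $\bR$ and $\psi$ on $\bH/\bR$, so it is a $\Q$-automorphism of
  $\bH$.

  \emph{Step 3: comparing $\phi$ with $\Phi$.} For $\delta\in\Delta'$,
  the element $u(\delta)=\phi(\delta)\sigma(\delta)^{-1}$ lies in
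  $Z(\bR)(\Q)$. We have $\phi(\delta)\in\Lambda\psi(\delta)$. Also
  $\sigma(\delta)\in\bF\psi(\delta)$, by Equation \ref{modF} and the
  fact that $\bL$ has no nontrivial commutative quotient. So
  $u(\delta)\in\Lambda\bF\cap\bU=\bF$, and therefore $u(\delta)\in
  W$. Put $z=\alpha^{-1}\circ u$. Then
  $\Phi^{-1}\phi(\delta)=z(\delta)\delta$, so $z\in\Der(\Delta',W)$.
  The homomorphisms $\phi$ and $\Phi\theta_z$ agree on $\Delta'$ and on
  a finite-index subgroup of $\Lambda$, hence on a finite-index
  subgroup of $\Gamma$. Since $\phi$ and $\theta_z$ commensurate
  $\Gamma$, so does $\Phi$. Thus
  $[\phi]\in\bA(\Q)\cdot\VDer(\Delta,W)$.

  Finally, if $\Phi\in\bA(\Q)$ induces $\psi$ on $\bL$, then
  $\Phi\theta_z\Phi^{-1}=\theta_{z'}$ with
  $z'=\Phi\circ z\circ\psi^{-1}$. So $\VDer(\Delta,W)$ is normal. By
  Equation \ref{theta}, the principal derivations lie in $\bA(\Q)$. If
  conversely $\theta_z$ is induced by some $\Phi\in\bA(\Q)$, then
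  $x\mapsto\Phi(x)x^{-1}$ is an algebraic derivation $\bL\to\bZ$ that
  represents $z$. So $z$ is principal.
\end{proof}

\section{Nonlinear commensurators}\label{nonlinsec}

We now show that each way in which condition (3) can fail rules out
linearity over every field. The first proposition extends
\cite[\S7]{Stu15}, where free groups and surface groups themselves are
treated.

\begin{proposition}\label{flexible}
  If a flexible factor $\Delta_i$ centralizes $\Lambda$, then
  $\Comm(\Gamma)$ is not linear.
\end{proposition}
\begin{proof}
  Such a $\Delta_i$ is a direct factor of $\Gamma$, so
  $\Comm(\Delta_i)$ embeds in $\Comm(\Gamma)$. Fix $g\ge1$. Since
  $\Delta_i$ is not virtually solvable, it has a finite-index subgroup
  $\Sigma$ that is either free of rank at least $2g$ or an orientable
  surface group of genus at least $g$. Let $a_1,b_1,\dots,a_g,b_g$ be
  part of a free basis or of a standard generating set. Define
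  automorphisms of $\Sigma$, each fixing all other generators, by
  \[ \tau_j:b_j\mapsto b_ja_j,\qquad \tau_j':a_j\mapsto a_jb_j. \]
  (Both fix $a_jb_ja_j^{-1}b_j^{-1}$.) Then $\tau_j$ commutes with
  $\tau'_l$ for $l\ne j$. It does not commute with $\tau_j'$, even in
  $\Comm(\Sigma)$, as the action on $H_1(\Sigma;\Q)$ shows. In a
  faithful representation of degree $d$, the centralizers of the sets
  $\{\tau_1,\dots,\tau_j\}$ in the matrix algebra would form a strictly
  decreasing chain of subspaces. So $g\le d^2$, although $g$ was
  arbitrary.
\end{proof}

\begin{proposition}\label{noetherian}
  If $\Comm(\Gamma)$ is linear, then some finite-index subgroup of
  $\Delta$ acts trivially on $\VH^1(\Delta,W)$.
\end{proposition}
\begin{proof}
  Regard $\Comm(\Gamma)$ as a subgroup of $\GL_d$ over an algebraically
  closed field, and identify $V=\VDer(\Delta,W)$ with its image under
  $\theta$. Write $W=W^{\bL}\oplus W_1$ as an $\bL$-module, so that
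  $\partial W\cong W_1$. Let $J\subseteq\Z[\Delta]$ be the annihilator
  of $W_1$. For a finite-index subgroup $\Delta'\le\Delta$, put
  \[
  V(\Delta')=\{z\in V : j(\delta-1)z=0\text{ for all }j\in J,\
  \delta\in\Delta'\}.
  \]
  If $z$ is defined on $\Delta'$, then $(\delta-1)z\in\partial W$ for
  $\delta\in\Delta'$, so $z\in V(\Delta')$. Thus the $\Q$-subspaces
  $V(\Delta')$ form a directed family with union $V$.

  By Equation \ref{theta}, an equation $(\sum n_\gamma\gamma)z=0$ can
  be written as $\prod(c_\gamma\theta_zc_\gamma^{-1})^{n_\gamma}=1$ in
  $\GL_d$. So $V(\Delta')$ is the intersection of $V$ with a closed
  set, and hence with its own closure. That closure is connected,
  because $V(\Delta')$ is divisible. Choose $\Delta_0$ so that the
  closure of $V(\Delta_0)$ has maximal dimension. Then
  $V(\Delta')=V(\Delta_0)$ for all $\Delta'\le\Delta_0$, and so
  $V(\Delta_0)=V$.

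  Let $\delta\in\Delta_0$ and $z\in V$, and let
  $\eta\in\VH^1(\Delta,W)$ be the class of $(\delta-1)z$. Then
  $J\eta=0$, and $\eta$ is fixed by some finite-index subgroup
  $\Delta'$. By density, $W_1$ is a semisimple $\Q[\Delta']$-module
  with no trivial constituent. So the image of $\Q[\Delta']$ in
  $\End(W_1)$ is a semisimple algebra through which the trivial module
  does not factor. Therefore some $j\in J\cap\Z[\Delta']$ has
  augmentation $\varepsilon(j)\ne0$. Now
  $0=j\eta=\varepsilon(j)\eta$, so $\eta=0$. Thus $\Delta_0$ acts
  trivially.
\end{proof}

\begin{proposition}\label{vanishing}
  If a finite-index subgroup of $\Delta$ acts trivially on
  $\VH^1(\Delta,W)$, then $\VH^1(\Delta,W)=0$.
\end{proposition}
\begin{proof}
  Let $z\in\VDer(\Delta,W)$. By Lemma \ref{vder}(b) it suffices to show
  that the image $z_i$ of $z$ in $\VDer(\Delta_i,W)$ is principal for
  each $i$. Let $\bG$, $K$ and $S$ be the data defining
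  $\Delta_i$. Choose a place $v\notin S$ such that $\bG$ splits over
  $K_v$, and put $S'=S\cup\{v\}$. The $S'$-rank of $\bG$ is at least
  two.

  Let $\Omega$ be the kernel of the action of
  $\bG(\cO_{S'})\le\bL(\Q)$ on $\VH^1(\Delta,W)$. It is infinite by
  hypothesis, so it has finite index by Theorem \ref{margulis}(a). By
  strong approximation, $\bG(\cO_{S'})$ is dense in $\bG(K_v)$ for the
  $v$-adic topology. The group $\bG(K_v)$ is generated by its divisible
  root subgroups, so it has no proper subgroup of finite index. Hence
  $\Omega$ is $v$-adically dense as well.

  The Bruhat--Tits building of $\bG(K_v)$ is a contractible simplicial
  complex. Since $\bG$ is simply connected, a closed chamber $C$ is a
  strict fundamental domain for $\bG(K_v)$. The stabilizers of
  simplices are compact and open. So $C$ is also a strict fundamental
  domain for the dense subgroup $\Omega$, and the stabilizer
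  $\Omega_\sigma$ of each face $\sigma$ of $C$ is commensurable with
  $\Delta_i$. A group acting on a simply connected complex with a
  strict fundamental domain is the colimit of the stabilizers of the
  faces of that domain \cite[Cor.~II.12.21]{BH}. So $\Omega$ is the
  colimit of the $\Omega_\sigma$.

  The restriction map to $\VDer(\Delta_i,W)$ is
  $\bL_i(\Q)$-equivariant, so $\Omega$ fixes the class of $z_i$. By
  Lemma \ref{vder}(a), $z_i$ is represented by a unique derivation
  $z_\sigma$ on each $\Omega_\sigma$. By uniqueness, these derivations
  are compatible with the inclusions among the $\Omega_\sigma$. The
  homomorphisms
  \[ \Omega_\sigma\to W\rtimes\Omega,\qquad
  \omega\mapsto(z_\sigma(\omega),\omega) \]
  therefore combine to a section $\Omega\to W\rtimes\Omega$. In other
  words, $z_i$ extends to a derivation on $\Omega$. By Lemma
  \ref{vder}(c), this derivation is principal on a finite-index
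  subgroup of $\Omega$. Hence $z_i$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
  Clearly (1) implies (2). If (2) holds, then Proposition
  \ref{flexible} gives the first half of (3), and Propositions
  \ref{noetherian} and \ref{vanishing} give the second. If (3) holds,
  then every element of $\VDer(\Delta,W)$ is principal, and Theorem
  \ref{structure} gives $\Comm(\Gamma)=\bA(\Q)$.
\end{proof}

\section{Applications and examples}\label{appsec}

\begin{proposition}\label{examples}
  The following groups are Levi-arithmetic.
  \begin{enumerate}[label=(\alph*)]
  \item Virtually torsion-free, virtually solvable groups of finite
    rank. Here one may take $k=0$.
  \item $S$-arithmetic subgroups of a linear algebraic group $\bG$ over
    a number field $K$. The $\Delta_i$ correspond to the $K$-simple
    factors of positive $S$-rank of $\bG^0$ modulo its radical, and
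    they have the same $S$-ranks.
  \item The groups in Corollary \ref{maincor}(c). Here every $\Delta_i$
    has $S$-rank at least two.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) A torsion-free solvable group of finite rank embeds in some
  $\GL_n(\Q)$; see \cite[Thm~2.5]{AN} or \cite[Thm~A]{DP}. A subgroup
  of finite index then has connected closure.

  (b) We may assume that $\bG\le\GL_m$ is connected. Let $\bR_K$ be its
  radical. The simply connected cover of a maximal semisimple
  $K$-subgroup is a product $\bL_K=\prod_i\Res_{K_i/K}\bG_i$, with each
  $\bG_i$ absolutely almost simple. The map
  $\bR_K\rtimes\bL_K\to\bG$ is an isogeny. By \cite[Thm~5.9 and
  Lem.~5.9]{PR}, $\bG(\cO_S)$ is commensurable with the product of
  $\bR_K(\cO_S)$ and the image of $\prod_i\bG_i(\cO_{S_i})$, where
  $S_i$ is the set of places of $K_i$ above $S$.

  Let $\Gamma_0\le\bG(\cO_S)$ be torsion-free of finite index. The
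  group $\Gamma_0\cap\bR_K$ has finite rank, because the $S$-integral
  points of a torus form a finitely generated group. Let $\Lambda$ be
  its intersection with the identity component of its closure in
  $\Res_{K/\Q}\GL_m$. Then $\Lambda$ is normal in $\Gamma_0$. Discard
  the factors of $S$-rank zero, which have finite $S$-arithmetic
  subgroups. In the others, choose torsion-free finite-index subgroups
  $\Delta_i\le\bG_i(\cO_{S_i})$ that map into $\Gamma_0$. The map
  $\Lambda\rtimes\Delta\to\Gamma_0$ has image of finite index. Its
  kernel is finite, hence trivial.

  (c) Let $\Lambda$ be the given normal subgroup. After passing to a
  finite-index subgroup, $\Gamma/\Lambda=\Delta$ is a product of
  arithmetic factors and the closure $\bG$ of $\Gamma$ is
  connected. Let $\bR$ be the identity component of the closure of
  $\Lambda$, and let $\bU$ be its unipotent radical. Since $\Delta$ has
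  no nontrivial solvable normal subgroup, $\Gamma\cap\bR\le\Lambda$. Put
  $N=\Gamma\cap\bU$, and let $\bF$ be its closure. The groups
  $\Gamma/N$ and $\Gamma/(\Gamma\cap\bR)$ are finitely generated, and
  they embed in $\bG/\bU$ and $\bG/\bR$. By Selberg's lemma we may
  assume that both are torsion-free. Then $\Lambda=\Gamma\cap\bR$.

  Apply Theorem \ref{margulis}(b) to each factor of $\Delta$. After a
  further passage to finite index, the dense embedding
  $\Delta\to\bG/\bR$ extends to a surjective $\Q$-morphism
  $\bL\to\bG/\bR$. So $\bR$ is the radical of $\bG$. As $\bL$ is simply
  connected, this morphism lifts to a $\Q$-morphism
  $\rho:\bL\to\bG$. Write each $\gamma\in\Gamma$ as
  $r(\gamma)\rho(\bar\gamma)$, with $r(\gamma)\in\bR(\Q)$ and
  $\bar\gamma\in\Delta$. We identify $\Gamma$ with a subgroup of
  $\bR\rtimes\bL$ by $\gamma\mapsto r(\gamma)\bar\gamma$.

  As before $[\Gamma,\Lambda]\le N$, so $\bR/\bF$ is central in
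  $\bG/\bF$. Hence $r$ induces a homomorphism from $\Delta$ to the
  abelian group $\bR(\Q)/\Lambda\bF(\Q)$. Its image is finite by Lemma
  \ref{vder}(c) with trivial coefficients, so we may assume it is
  trivial. Then $\Delta\le\bF(\Q)\Gamma$. Since $\Delta$ is finitely
  generated, $\Delta\le N^{1/m}\Gamma$ for some $m$. Therefore
  \[ N^{1/m}\Gamma=(N^{1/m}\Lambda)\rtimes\Delta. \]
  This group contains $\Gamma$ with finite index, by Lemma
  \ref{thick}. The group $N^{1/m}\Lambda$ is an extension of $N^{1/m}$
  by $\Lambda/N$, so it is torsion-free of finite rank. Its closure is
  $\bR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
  By Proposition \ref{examples}, $\Gamma$ is Levi-arithmetic and all
  its factors have $S$-rank at least two. By Lemma \ref{vder}(b) and
  (c), $\VH^1(\Delta,W)=0$. Also $\VH^1(\Delta_i,\Q)=0$, so no factor
  is flexible. Now apply Theorem \ref{mainthm}.
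\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
  We may assume that $\Gamma$ has connected closure, so that it is
  triangularizable. Suppose $\Gamma$ has finite rank. In characteristic
  zero it is virtually torsion-free, by Selberg's lemma. In positive
  characteristic its unipotent elements form a nilpotent group of
  finite exponent and finite rank, which is finite. Being residually
  finite, $\Gamma$ is then virtually free abelian. In both cases
  Corollary \ref{maincor}(a) applies.

  Conversely, suppose that $\Comm(\Gamma)$ embeds in $\GL_n(\Q)$. By
  connectedness, the kernel of the conjugation map
  $\Gamma\to\Comm(\Gamma)$ is $Z(\Gamma)$. So $P=\Gamma/Z(\Gamma)$ is a
  finitely generated solvable subgroup of $\GL_n(\Q)$. After passing to
  finite index, $P$ is an extension of a rational unipotent group by a
  finitely generated free abelian group. It therefore has a finite
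  subnormal series whose factors are subgroups of $\Q$. In particular
  $P$ has finite rank.

  If $A\le\Q$ is nontrivial and $M$ is an $A$-module of finite rank,
  then $H_p(A;M)$ is a direct limit of groups $H_p(\Z;M)$, so its rank
  is at most that of $M$. By induction along the series, the
  Hochschild--Serre spectral sequence shows that every $H_q(P;\Z)$ has
  finite rank. The exact sequence
  \[ H_2(P;\Z)\to Z(\Gamma)\to H_1(\Gamma;\Z) \]
  now shows that $Z(\Gamma)$ has finite rank. Hence so does $\Gamma$.
\end{proof}

\begin{example}[Number fields]
  Over $\Q$, the commensurator of a unipotent $S$-arithmetic group does
  not depend on $S$ \cite{Stu16}. Over other fields it does, through
  the algebra $E$. For the additive group $\Z[i][1/5]$ we have
  $E=M_2(\Q)$, and the commensurator is $\GL_2(\Q)$. For
  $\Lambda=\Z[i][1/(2+i)]$ the algebra $E$ contains $\Q(i)$, so it is
  $\Q(i)$ or $M_2(\Q)$. In the second case $\Lambda$ would be
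  commensurable with a group $A\oplus A$, and $[\Lambda:5\Lambda]$
  would be a square. But this index is $5$. So
  $\Comm(\Lambda)\cong\Q(i)^\times$.
\end{example}

\begin{example}[Groups that surject onto $\SL_2(\Z)$]\label{rankone}
  For $\Z^2\rtimes\SL_2(\Z)$ we have $W=\Q^2$. A free subgroup of rank
  $r\ge2$ and finite index in $\SL_2(\Z)$ has $H^1$ of dimension $2r-2$
  with these coefficients. So the commensurator is not linear over any
  field.

  Now let $\cO=\Z[\sqrt2]$ and $\epsilon=3+2\sqrt2$, and consider the
  arithmetic group
  \[ \Gamma=\cO^2\rtimes(\langle\epsilon\rangle\times\SL_2(\Z)). \]
  Here $\Lambda=\cO^2\rtimes\langle\epsilon\rangle$ has trivial center,
  and $\SL_2(\Z)$ acts on it faithfully. So $\Comm(\Gamma)$ is
  algebraic. This group is a lattice in
  $\R^4\rtimes(\R\times\SL_2(\R))$, of the kind excluded in
  \cite{Stu15}.
\end{example}

\begin{example}[Virtual Betti numbers]\label{betti}
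  Let $\Delta$ be an arithmetic lattice in $\SO(n,1)$ with $n\ge3$, or
  in $\SU(n,1)$ with $n\ge2$. For $\Gamma=\Z\times\Delta$ the module
  $W$ is the trivial module $\Q$. By Theorem \ref{mainthm},
  $\Comm(\Z\times\Delta)$ is linear if and only if every finite-index
  subgroup of $\Delta$ has finite abelianization.
\end{example}

\begin{thebibliography}{Mos73}

\bibitem[Ago06]{Agol}
I.~Agol, \emph{Virtual Betti numbers of symmetric spaces},
arXiv:math/0611828.

\bibitem[AN99]{AN}
D.~Arapura and M.~Nori, \emph{Solvable fundamental groups of algebraic
varieties and K\"ahler manifolds}, Compositio Math. \textbf{116}
(1999), 173--188.

\bibitem[BG06]{BG}
O.~Baues and F.~Grunewald, \emph{Automorphism groups of
polycyclic-by-finite groups and arithmetic groups}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{104} (2006), 213--268.

\bibitem[Bog12]{Bog}
O.~Bogopolski, \emph{Abstract commensurators of solvable
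Baumslag--Solitar groups}, Comm. Algebra \textbf{40} (2012),
2494--2502.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[DP25]{DP}
J.~Der\'e and M.~Pengitore, \emph{Automorphism groups of solvable
groups of finite abelian ranks}, arXiv:2506.07991.

\bibitem[GP99]{GP}
F.~Grunewald and V.~Platonov, \emph{Solvable arithmetic groups and
arithmeticity problems}, Internat. J. Math. \textbf{10} (1999),
327--366.

\bibitem[Mar91]{Mar}
G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups},
Springer, 1991.

\bibitem[Mos70]{Mos70}
G.~D. Mostow, \emph{Representative functions on discrete groups and
solvable arithmetic subgroups}, Amer. J. Math. \textbf{92} (1970),
1--32.

\bibitem[Mos73]{Mos73}
G.~D. Mostow, \emph{Strong rigidity of locally symmetric spaces},
Ann. of Math. Studies 78, Princeton University Press, 1973.

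\bibitem[PR94]{PR}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem[Pra73]{Pra}
G.~Prasad, \emph{Strong rigidity of $\Q$-rank $1$ lattices}, Invent.
Math. \textbf{21} (1973), 255--286.

\bibitem[Rag72]{Rag}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer,
1972.

\bibitem[Seg83]{Seg}
D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem[Stu15]{Stu15}
D.~Studenmund, \emph{Abstract commensurators of lattices in Lie
groups}, Comment. Math. Helv. \textbf{90} (2015), 287--323.

\bibitem[Stu16]{Stu16}
D.~Studenmund, \emph{Commensurators of solvable $S$-arithmetic groups},
Pacific J. Math. \textbf{283} (2016), 201--221; arXiv:1309.0492.

\bibitem[Ven08]{Ven}
T.~N. Venkataramana, \emph{Virtual Betti numbers of compact locally
symmetric spaces}, Israel J. Math. \textbf{166} (2008), 235--238.

\end{thebibliography}

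\end{document}
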